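\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\tX{{\widetilde X}}
\def\oC{{\overline C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

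\title[Cohomology rings of quasihomogeneous components]{The cohomology rings of quasihomogeneous components in the moduli space of framed sheaves of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and a complete set of relations for the cohomology ring of every quasihomogeneous component in the moduli space of framed sheaves on the projective plane. The rank and the weights of the framing are arbitrary. Equivalently, we compute the cohomology ring of the variety of graded finite length quotients of any graded free $\C[x,y]$-module.
\end{abstract}

\maketitle

\section{Introduction}

A framed sheaf on $\P^2$ is a torsion free sheaf with a trivialization along the line at infinity. Framed sheaves of rank $r$ with second Chern class $n$ form a smooth variety $\M_{r,n}$. Choose positive weights for the two coordinates of the plane and arbitrary weights for the $r$ vectors of the framing. This defines a $\C^*$-action on $\M_{r,n}$. The connected components of its fixed locus are called quasihomogeneous components.

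For $r=1$ they are the varieties of graded ideals of $\C[x,y]$ with a given Hilbert function \cite{Evain1,MS}. A.~King and C.~Walter \cite{KW} and L.~Evain \cite{Evain2} proved that their cohomology is generated by tautological classes, and Evain described the equivariant cohomology by restriction to the fixed points. The problem of finding the ring structure was raised by A.~Iarrobino and J.~Yam\'eogo \cite{IY}, who solved it for one family of Hilbert functions.

Less is known in higher rank. A.~Buryak \cite{Buryak} computed the motivic classes of the components fixed by the whole torus of the plane. A.~Buryak and B.~Feigin \cite{BF1,BF2} counted the quasihomogeneous components for weights that make them compact. As far as we know, for $r\ge2$ the relations in cohomology have been found only in special cases, such as towers of Grassmann bundles.

In this paper we find the relations for all ranks and all weights of the framing, including those for which the components are not compact. They come in three families. The first two say that a graded module has no torsion. The third accounts for the framing, and its members are sums over Young diagrams.

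The third family is an analogue of the Mumford relations for bundles on a curve, see \cite{Kirwan,EK}. It is built from the Ext bundle of E.~Carlsson and A.~Okounkov \cite{CO}, and sums of the same shape occur in N.~Nekrasov's $qq$-characters \cite{Nekrasov}. Relations coming from forbidden subobjects were shown by H.~Franzen \cite{Franzen} to be complete for fine moduli spaces of acyclic quivers without relations.

\subsection{Graded Quot schemes}

Fix integers $u,v\ge1$. Let $\Lambda$ be the abelian group with generators $a,b$ and the single relation $ua=vb$. We grade $R=\C[x,y]$ by $\Lambda$, with $\deg x=a$ and $\deg y=b$. If $u$ and $v$ are coprime, this is the $\Z$-grading with weights $v$ and $u$. We write $p\le p'$ if $R_{p'-p}\ne0$. This is a partial order on $\Lambda$.

Let
$$
F=R(-q_1)\oplus\cdots\oplus R(-q_r),\qquad q_i\in\Lambda,
$$
and let $h\colon\Lambda\to\Z_{\ge0}$ be a function with finite support. We denote by $X=\Quot(F,h)$ the projective variety of graded submodules $E\subset F$ with $\dim F_p/E_p=h(p)$ for all $p$. It can be reducible. We assume that it is not empty. The spaces $E_p$ form a vector bundle $\E_p$ on $X$ of rank $e(p)=\dim F_p-h(p)$.

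For a virtual vector bundle $G$ put
$$
Q_G(z)=\sum_{i\ge0}(-1)^ic_i(G)z^{\rk G-i}.
$$
If $h(p)\ne0$, let $Q_p(z)$ be a monic polynomial of degree $e(p)$ with indeterminate coefficients. If $h(p)=0$, let $Q_p(z)=z^{e(p)}$. Let $\cP$ be the polynomial ring over $\Z$ in all these indeterminates. The rule $Q_p\mapsto Q_{\E_p}$ defines a homomorphism
$$
\kappa\colon\cP\to H^*(X;\Z).
$$

\subsection{Definition of the relations}\label{subsection:relations}

The first family is
\begin{equation}\tag{A}
Q_{p-a}(z)\ \text{and}\ Q_{p-b}(z)\ \text{divide}\ Q_p(z),\qquad p\in\Lambda.
\end{equation}
This means that the coefficients of the two remainders vanish. We denote by $A_p(z)$ the quotient in the division of $Q_p$ by $Q_{p-a}$.

The second family is indexed by $p\in\Lambda$, $k\ge0$ and integers $0\le t_1\le\cdots\le t_u=v$:
\begin{equation}\tag{B}
\sum_{Q_p(z)=0}z^k\prod_{s=1}^uA_{p-(s-1)a+t_sb}(z)=0.
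\end{equation}
The sum runs over the $e(p)$ formal roots of $Q_p$, so it is an element of $\cP$.

For the third family take $q\in\Lambda$ and a nonempty variety of graded ideals $S=\Quot(R,h')$. It is smooth and irreducible by \cite{MS}, and it has a cell decomposition by \cite{BB}. Let $\J_p\subset R_p$ be its tautological bundles, and put
$$
\K_p=\J_p-\J_{p-a}-\J_{p-b}+\J_{p-a-b}.
$$
Only finitely many of these classes are nonzero. On $X\times S$ consider the virtual bundle
\begin{equation}\label{eq:N}
N_{q,S}=F_q-\sum_{p\in\Lambda}\K_p^*\otimes\E_{p+q},
\end{equation}
where $F_q$ is a trivial bundle. The formula for the Chern classes of a tensor product defines $c_i(N_{q,S})$ as an element of $\cP\otimes H^*(S;\Q)$. The relations are
\begin{equation}\tag{C}
\int_S\tau\cdot c_i(N_{q,S})=0,\qquad i>\rk N_{q,S},\quad\tau\in H^*(S;\Q).
\end{equation}

\subsection{The cohomology ring}

Our main result is the following.

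\begin{theorem}\label{theorem:main}
For every graded free module $F$ and every $h$ with $X\ne\emptyset$, the ring $H^*(X;\Z)$ is torsion free and $\kappa$ is surjective. The kernel of $\kappa\otimes\Q$ is generated by the relations {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{theorem}

Thus $H^*(X;\Z)$ is the image of $\cP$ in the quotient of $\cP\otimes\Q$ by these relations. The main assertion is the one about the kernel. We do not claim that the list of relations is minimal.

The group $\mathbb T=\{(t_1,t_2)\in(\C^*)^2\mid t_1^u=t_2^v\}$ has character group $\Lambda$. It acts on the plane, and it acts on the framing through $q_1,\ldots,q_r$. We normalize the resulting action on $\M_{r,n}$ so that the sections of the trivial sheaf over $\C^2$ form the graded module $F$.

\begin{corollary}\label{corollary:fixed}
The connected components of $\M_{r,n}^{\mathbb T}$ correspond to the functions $h$ with $\sum_ph(p)=n$ and $\Quot(F,h)\ne\emptyset$. The cohomology ring of each component is the ring described in Theorem~\ref{theorem:main}.
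\end{corollary}

\subsection{Sums over Young diagrams}

The relations (C) can be written without reference to $S$. Let $\lambda\subset\Z_{\ge0}^2$ be a Young diagram, and give the box $(s,t)$ the degree $sa+tb$. For a box of $\lambda$ let $l$ and $m$ be the numbers of boxes to the right of it and above it. Put
\begin{gather*}
w_\lambda=\prod_{(l+1)a=mb}m\eps\prod_{la=(m+1)b}\bigl(-(m+1)\eps\bigr),\\
\Psi_{q,\lambda}(z)=z^{\dim F_q}\,
\frac{\prod_{(s,t)\text{ removable}}Q_{q+(s+1)a+(t+1)b}\bigl(z+(t+1)\eps\bigr)}
{\prod_{(s,t)\text{ addable}}Q_{q+sa+tb}(z+t\eps)}.
\end{gather*}
The products in $w_\lambda$ run over the boxes of $\lambda$ that satisfy the indicated equation in $\Lambda$. We expand $\Psi_{q,\lambda}$ at $z=\infty$.

\begin{proposition}\label{proposition:diagrams}
Let $\lambda$ run over the diagrams with $h'(p)$ boxes of each degree $p$. Let $f$ be a polynomial in groups of $h'(p)$ variables, symmetric in each group. Let $f(\lambda)$ be its value when the $p$-th group consists of the elements $t\eps$ for the boxes $(s,t)\in\lambda$ of degree $p$. Then each coefficient of the series
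$$
\sum_\lambda\frac{f(\lambda)}{w_\lambda}\Psi_{q,\lambda}(z)
$$
is a polynomial in $\eps$. The relations {\rm(C)} for $q$ and $S=\Quot(R,h')$ say that, for all $f$, the coefficients of the negative powers of $z$ vanish at $\eps=0$.
\end{proposition}

\begin{example}
Let $u=v=1$, $F=R\oplus R(-2)$, and let $h$ be $1$ in degrees $0,1,2,3$ and zero elsewhere. The pairs $(E_1,E_2)$ form a $\P^1$-bundle over $\P^1$. They determine $E_3$ unless $E_2=R_2$, in which case $E_3$ varies in a projective line. So $X$ is a union of two surfaces that meet along a curve.

The empty diagram gives $Q_p(z)(z-\alpha_p)=z^{2p}$ for $p=1,2,3$, where $\alpha_p=c_1(F_p/\E_p)$. In particular $\alpha_1^2=0$. The relations (B) with $k=0$ and $p=1,2$, and the relation (C) for $q=1$ and the one-box diagram, give three more quadrics. The result is
$$
H^*(X;\Q)=\Q[\alpha_1,\alpha_2,\alpha_3]\big/\bigl(\alpha_1^2,\ \alpha_2^2-2\alpha_1\alpha_2,\ 3\alpha_3^2-4\alpha_2\alpha_3,\ (\alpha_2-\alpha_3)^2\bigr),
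$$
with even Betti numbers $1,3,2$.
\end{example}

\subsection{Organization of the paper}

In Section~\ref{section:grids} we encode a graded submodule as a grid of subspaces, and we compute the Chow ring of the variety of all grids. In Section~\ref{section:proof} we pass from this variety to $X$ and prove Theorem~\ref{theorem:main}. Corollary~\ref{corollary:fixed} and Proposition~\ref{proposition:diagrams} are deduced in Section~\ref{section:consequences}.

\section{Grids of subspaces}\label{section:grids}

\subsection{The quiver $\Gamma$}\label{subsection:quiver}

Choose $\omega\in\Lambda$ such that $\omega\ge q_i$ for all $i$, and $\omega\ge p+a+b$ whenever $h(p)\ne0$. Let $\Delta=\{p\mid p\le\omega\}$. For $0\le s\le u$ and $t\le0$ put
$$
[s,t]=\omega-(u-s)a+tb.
$$
Each element of $\Delta$ equals $[s,t]$ for a unique pair with $s\ge1$, and $[0,t]=[u,t-v]$. Let $o=[0,0]$. Let $\Gamma$ be the quiver formed by the two paths
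$$
o\xrightarrow{x}o+a\xrightarrow{x}\cdots\xrightarrow{x}\omega,\qquad
o\xrightarrow{y}o+b\xrightarrow{y}\cdots\xrightarrow{y}\omega
$$
of lengths $u$ and $v$. Its vertices are exactly the $p\in\Delta$ with $p+a+b\notin\Delta$. Hence $h$ vanishes on $\Gamma$ and outside $\Delta$.

We call a representation $M$ of $\Gamma$ \emph{torsion free} if all its arrows and all the maps $x^u-cy^v\colon M_o\to M_\omega$, $c\in\C^*$, are injective. This property passes to subrepresentations and extensions. For $q\in\Delta$ let $L_q$ be the restriction of $R(-q)$ to $\Gamma$. It is torsion free.

\begin{lemma}\label{lemma:quiver}
Every torsion free representation is a direct sum of representations $L_q$ with $q\in\Delta$. For $q,q'\in\Delta$ we have
$$
\Hom(L_q,L_{q'})=R_{q-q'},\qquad\Ext^1(L_q,L_{q'})\cong R_{q'-q-a-b}^*.
$$
In particular, $\Ext^1(L_q,L_{q'})\ne0$ implies $q<q'$.
\end{lemma}

\begin{proof}
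This is part of the representation theory of quivers of type $\widetilde A$, see \cite{BR,Ringel}. An indecomposable representation is a band or a string. In a band all arrows are bijective, so it is not torsion free. A string is an interval of the staircase in $\Z^2$ that covers $\Gamma$. Its arrows are injective exactly when the interval is cut out by a translate of $\Z_{\ge0}^2$, that is, when the string is some $L_q$. The $L_q$ form the preprojective component, and its Auslander--Reiten sequences are the Koszul complexes
$$
0\to L_q\to L_{q-a}\oplus L_{q-b}\to L_{q-a-b}\to0.
$$
Morphisms in a preprojective component are linear combinations of paths modulo the relations given by these sequences. This gives the first formula. The second is the Auslander--Reiten formula $\Ext^1(L_q,L_{q'})\cong\Hom(L_{q'-a-b},L_q)^*$.
\end{proof}

\subsection{Quiver description of $X$}

Let $M$ be a representation of $\Gamma$ with injective arrows. Define $g\colon x^uM_o\to y^vM_o$ by $g(x^um)=y^vm$. A \emph{grid in $M$} is a family of subspaces $U_{s,t}\subset M_\omega$, $0\le s\le u$, $t\le0$, increasing in $s$ and in $t$ and zero for $t\ll0$, such that
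\begin{gather*}
U_{s,0}=x^{u-s}M_{[s,0]},\qquad U_{u,t}=y^{-t}M_{[u,t]}\quad(-v\le t\le0),\\
g(U_{0,t})=U_{u,t-v}\quad(t\le0).
\end{gather*}
Its dimension is the function $[s,t]\mapsto\dim U_{s,t}$ on $\Delta$.

\begin{lemma}\label{lemma:grid}
The formula $U_{s,t}=x^{u-s}y^{-t}E_{[s,t]}$ identifies $X$ with the variety of grids of dimension $e$ in $F|_\Gamma$.
\end{lemma}

\begin{proof}
A point of $X$ clearly gives a grid. Conversely, take a grid. We claim that $U_{u,t}\subset y^{-t}F$. This holds for $t\ge-v$. If it holds for $t$, then $U_{0,t}\subset x^uF\cap y^{-t}F=x^uy^{-t}F$, and applying $g$ gives the claim for $t-v$. Therefore
$$
U_{s,t}\subset U_{s,0}\cap U_{u,t}\subset x^{u-s}y^{-t}F.
$$
So the formula defines subspaces $E_p\subset F_p$ for $p\in\Delta$. The condition on $g$ says that the pairs $(0,t)$ and $(u,t-v)$ give the same subspace. Put $E_p=F_p$ for $p\notin\Delta$. Since the family $U$ is increasing, $E$ is a submodule.
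\end{proof}

By the same argument, for $q\in\Delta$ the grids of a fixed dimension in $L_q$ form a variety $\Quot(R,h')$. Here $h'(p)\ne0$ implies $p+q+a+b\in\Delta$.

\subsection{The variety of all grids}\label{subsection:Y}

Fix a vector space $W$ of dimension $e(\omega)$. Let $B$ be the variety of increasing families $U_{s,t}\subset W$ with $\dim U_{s,t}=e([s,t])$. We build $B$ one column at a time. In dual form, such a fibration of commutative grids was used in \cite{Buryak} to compute their motivic classes.

Put $U_{u+1,t}=W$. Choose the spaces $U_{s,t}$ for $s=u,u-1,\ldots,0$, and for each $s$ in the order of increasing $t$. At each step the only condition is
$$
U_{s,t-1}\subset U_{s,t}\subset U_{s+1,t},
$$
and the two outer spaces are already nested. So $B$ is a tower of Grassmann bundles.

Let $Y$ be the variety of pairs $(U,g)$, where $U\in B$ and $g\colon U_{0,0}\to U_{u,-v}$ is an isomorphism with $g(U_{0,t})=U_{u,t-v}$ for all $t$. A point of $Y$ determines a representation $M$ of $\Gamma$ together with a grid in it. Namely, $M_o=U_{0,0}$, the other spaces of $M$ are the corresponding $U_{s,t}$, the first $y$-arrow is $g$, and all other arrows are inclusions.

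Let $\cP'$ be defined like $\cP$, but with indeterminate coefficients in $Q_p$ for every $p\in\Delta$. It maps onto $\cP$. It also maps to the Chow ring $\CH^*(Y)$ by $Q_{[s,t]}\mapsto Q_{U_{s,t}}$.

\begin{lemma}\label{lemma:Y}
The variety $Y$ is smooth and irreducible, and $\cP'\to\CH^*(Y)$ is surjective. Over $\Q$ the kernel is generated by the relations {\rm(A)} for $p\in\Delta$ and by $Q_\omega=z^{e(\omega)}$.
\end{lemma}

\begin{proof}
By the Grassmann bundle theorem \cite[\S14.6]{Fulton}, $\CH^*(B)$ is generated by the coefficients of the $Q_{U_{s,t}}$, with the defining relations $Q_{U_{s,t-1}}\mid Q_{U_{s,t}}\mid Q_{U_{s+1,t}}$. The variety $Y$ is open in the vector bundle over $B$ of maps $g$ with $g(U_{0,t})\subset U_{u,t-v}$. This proves the first sentence.

The variety $Y$ is also an affine bundle over the fibre product of the varieties $\Isom(G,G')$, where $G=U_{0,t}/U_{0,t-1}$ and $G'=U_{u,t-v}/U_{u,t-v-1}$. The complement of $\Isom(G,G')$ in $\Hom(G,G')$ is the proper image of the vector bundle $\Hom(G/\cO(-1),G')$ over $\P(G)$. The class $c_1(\cO(1))^k$ on this bundle pushes forward to $c_{k+1}(G'-G)$. By excision, passing to $\Isom(G,G')$ imposes exactly the relation $c(G)=c(G')$ on the rational Chow ring. Together these relations say that $Q_{U_{0,t}}=Q_{U_{u,t-v}}$ for all $t$.
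\end{proof}

\subsection{An excision lemma}

Let $V$ and $T$ be smooth irreducible varieties with $T$ projective, and let $\pr\colon V\times T\to V$ be the projection. We say that $Z\subset V\times T$ is \emph{cut out} by the bundles $G_1,\ldots,G_l$ if
$$
V\times T=Z^0\supset Z^1\supset\cdots\supset Z^l=Z,
$$
where $Z^j$ is the zero scheme of a section of a vector bundle $G_j$ on $Z^{j-1}$. We require the class of each $G_j$ to be restricted from a given $K$-theory class on $V\times T$, and we put $\eu(Z)=\prod_jc_{\rk G_j}(G_j)\in\CH^*(V\times T)$.

An open subset $Z^\circ\subset Z$ is \emph{good} if it is empty, or if its reduction is smooth and irreducible of codimension $\sum_j\rk G_j$, with Chow ring generated by classes pulled back from $V$ and $T$.

\begin{lemma}\label{lemma:excision}
Let $Z_k\subset V\times T_k$ be a finite sequence of such schemes with good open subsets $Z_k^\circ$. Suppose that
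$$
\pr(Z_k\setminus Z_k^\circ)\subset\bigcup_{k'>k}\pr(Z_{k'})
$$
for all $k$. Then the kernel of the restriction from $\CH^*(V)_\Q$ to the complement of $\bigcup_k\pr(Z_k)$ is the ideal generated by the classes $\pr_*(\tau\cdot\eu(Z_k))$ with $\tau\in\CH^*(T_k)$.
\end{lemma}

\begin{proof}
The localized top Chern classes of the sections \cite[\S14.1]{Fulton} give a class $\gamma_k\in\CH_*(Z_k)$ whose image in $V\times T_k$ is $\eu(Z_k)$. Along $Z_k^\circ$ the codimension equals the number of local equations, so these equations form a regular sequence. Hence $\gamma_k$ restricts to a positive multiple of the class of the reduction of $Z_k^\circ$. It follows that $\CH_*(Z_k)_\Q$ is spanned by cycles on $Z_k\setminus Z_k^\circ$ and by products of $\gamma_k$ with classes from $V$ and $T_k$.

A proper surjection induces a surjection on rational Chow groups. So the kernel is the sum of the images of the groups $\CH_*(Z_k)_\Q$, and the image of a cycle on $Z_k\setminus Z_k^\circ$ lies in the sum of those with $k'>k$. Descending induction on $k$ finishes the proof.
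\end{proof}

\subsection{Subgrids}

Let $S$ be a smooth irreducible projective variety and $C$ a nonzero vector space. Let $C_{s,t}$ be an increasing family of subbundles of the trivial bundle $C$ on $S$, with $C_{u,0}=C$ and $C_{s,t}=0$ for $t\ll0$. Put $\oC_{s,t}=C_{s,t}/C_{s,t-1}$ and $T=S\times\P(\Hom(C,W))$.

Let $I\subset B\times T$ be the locus where the map $\iota\colon C\to W$ satisfies $\iota(C_{s,t})\subset U_{s,t}$ for all $s,t$. Impose these conditions in the order used to build $B$. At each step the earlier conditions give $\iota(C_{s,t})\subset U_{s+1,t}$ and $\iota(C_{s,t-1})\subset U_{s,t}$. So $I$ is cut out by the bundles
\begin{equation}\label{eq:bundles}
\Hom(\oC_{s,t},U_{s+1,t}/U_{s,t})\otimes\cO(1),\qquad 0\le s\le u,\quad t\le0.
\end{equation}
We call $\iota$ \emph{strict} if $\iota^{-1}(U_{s,t})=C_{s,t}$ for all $s,t$. A strict map is injective.

\begin{lemma}\label{lemma:strict}
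The open subset $I^\circ\subset I$ where $\iota$ is strict is good.
\end{lemma}

\begin{proof}
Suppose that $I^\circ$ is not empty. First choose a point of $S$ and an injective map $\iota$ up to a scalar. Then choose the $U_{s,t}$ in the same order as before. By strictness at $(s,t-1)$, the sum $U_{s,t-1}+\iota(C_{s,t})$ has constant rank $\rk U_{s,t-1}+\rk\oC_{s,t}$. The space $U_{s,t}$ runs over an open subset of the Grassmann bundle of subspaces between this sum and $U_{s+1,t}$. The relative dimension is smaller than at the same step for $B$ by the rank of \eqref{eq:bundles}.

So $I^\circ$ is smooth and irreducible of the required codimension. Its Chow ring is generated by $\CH^*(T)$ and the Chern classes of the $U_{s,t}$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

We first remove from $Y$ the points where $M$ has torsion, which produces the relations (B). We then add the framing one vector at a time, which produces the relations (C).

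\subsection{Removing the torsion}

Let $Y_0'\subset Y$ be the locus where $M$ is torsion free. Equivalently, there is no line $\ell\subset U_{0,0}$ with $g(\ell)=\ell$.

\begin{lemma}\label{lemma:torsion}
The set $Y_0'$ is open, and the kernel of $\CH^*(Y)_\Q\to\CH^*(Y_0')_\Q$ is generated by the relations {\rm(B)} for $p=[u,t]$ with $t\le-v$.
\end{lemma}

\begin{proof}
Consider a sequence $\theta$ of integers $0\ge\theta_0\ge\cdots\ge\theta_u=\theta_0-v$. Put $p=[u,\theta_u]$ and $U=U_{u,\theta_u}$, and assume that $e(p)>0$. There are finitely many such sequences. Let $Z_\theta\subset Y\times\P(W)$ be defined by
$$
\ell\subset U_{s,\theta_s}\quad(0\le s\le u),\qquad g(\ell)=\ell.
$$
The inclusions are the conditions defining $I$ when $S$ is a point, $C$ is a line, and $C_{s,t}=C$ exactly for $t\ge\theta_s$. Once they hold, both $\ell$ and $g(\ell)$ lie in $U$. So the last condition is the vanishing of a section of $\Hom(\ell,U/\ell)$.

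Let $Z_\theta^\circ$ be the strict part of $Z_\theta$. On $I^\circ$ we have $\ell\not\subset U_{0,\theta_0-1}$. Hence the bundle of maps $g$ with $g(U_{0,t})\subset U_{u,t-v}$ surjects onto $\Hom(\ell,U/\ell)$. The set $Z_\theta^\circ$ is open in the kernel, so it is good by Lemma~\ref{lemma:strict}.

For any line $\ell\subset U_{0,0}$ with $g(\ell)=\ell$, put $\theta'_s=\min\{t\mid\ell\subset U_{s,t}\}$. Then $\theta'_u=\theta'_0-v$, so $\ell$ gives a point of $Z_{\theta'}^\circ$. Thus the images of the $Z_\theta$ cover exactly $Y\setminus Y_0'$. If $\ell$ gives a point of $Z_\theta\setminus Z_\theta^\circ$, then $\sum\theta'_s<\sum\theta_s$. So Lemma~\ref{lemma:excision} applies, with the sequences ordered by decreasing sum.

It remains to compute the classes. Put $z=c_1(\ell)$. The condition with $s=u$ cuts out $\P(U)$. The condition with $s<u$ has Euler class $\pm A_{[s+1,\theta_s]}(z)$. The bundle $\Hom(\ell,U/\ell)$ is the relative tangent bundle of $\P(U)$. The product of its Euler class with a polynomial in $z$ pushes forward to the sum of the values of that polynomial at the Chern roots of $U$. Hence $\pr_*(z^k\eu(Z_\theta))$ is, up to sign, the left-hand side of (B) with $t_s=\theta_{u-s}-\theta_u$.
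\end{proof}

\subsection{Adding the framing}\label{subsection:framing}

Number the summands of $F$ so that $q_i<q_j$ implies $i<j$, and write $L^i=L_{q_i}$. By Lemma~\ref{lemma:quiver},
\begin{equation}\label{eq:order}
\Ext^1(L^k,L^j)=0\qquad\text{for }k\ge j.
\end{equation}
Let $\A_i$ be the vector space of all ways to add, to the arrows of $L^1\oplus\cdots\oplus L^i$, blocks going from $L^k$ to $L^j$ with $k<j$. A point $\xi\in\A_i$ defines a representation $F^\xi$. It is an iterated extension of the $L^j$, so it is torsion free. Taking the quotient by $L^i$ gives a map $\A_i\to\A_{i-1}$.

A \emph{triple of level $i$} consists of a point of $Y_0'$, a point $\xi\in\A_i$ and a morphism $\phi\colon M\to F^\xi$. It determines triples of all lower levels. Put $M^i=\ker\phi$. Then
$$
M=M^0\supset M^1\supset\cdots\supset M^i,
$$
and $M^{k-1}/M^k$ embeds in $L^k$. All the $M^k$ are torsion free.

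We call $q\in\Delta$ \emph{$i$-forbidden} if there is no $j>i$ with $q\ge q_j$. If $q$ is $i$-forbidden, so is every $q'\le q$. By Lemma~\ref{lemma:quiver}, the representation $M^i$ has no summand $L_q$ with $i$-forbidden $q$ if and only if
\begin{equation}\label{eq:allowed}
\Hom(L_q,M^i)=0\qquad\text{for all $i$-forbidden $q$}.
\end{equation}
Starting from $Y_0'$, define varieties inductively as follows. Let $Y_i\subset Y_i'$ be the locus where \eqref{eq:allowed} holds. For $i<r$, let $Y_{i+1}'$ be the variety of triples of level $i+1$ that lie over $Y_i$. The next two lemmas show, by induction on $i$, that all these varieties are smooth and irreducible. They are not empty, as we will see in Section~\ref{subsection:end}.

\begin{lemma}\label{lemma:bundle}
The map $Y_{i+1}'\to Y_i$ is a vector bundle.
\end{lemma}

\begin{proof}
Put $L=L^{i+1}$. To extend a triple we must choose new components $\psi_p\colon M_p\to L_p$ of $\phi$, and new blocks $\eta_\gamma\colon F^\xi_p\to L_{p'}$ for the arrows $\gamma\colon p\to p'$. They must lie in the kernel of the linear map
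\begin{gather*}
\Phi_{i+1}\colon\bigoplus_p\Hom(M_p,L_p)\oplus\bigoplus_\gamma\Hom(F^\xi_p,L_{p'})\to\bigoplus_\gamma\Hom(M_p,L_{p'}),\\
\Phi_{i+1}(\psi,\eta)_\gamma=\psi_{p'}M_\gamma-L_\gamma\psi_p-\eta_\gamma\phi_p.
\end{gather*}
The quotient of the target by the image of the second summand is $\bigoplus_\gamma\Hom(M^i_p,L_{p'})$. Dividing further by the image of the first summand gives
\begin{equation}\label{eq:coker}
\coker\Phi_{i+1}=\Ext^1(\ker\phi,L^{i+1}).
\end{equation}
If this group is nonzero, then $M^i$ has a summand $L_q$ with $q<q_{i+1}$. By our numbering such a $q$ is $i$-forbidden. So $\Phi_{i+1}$ is surjective over $Y_i$.
\end{proof}

\subsection{Removing the forbidden summands}

\begin{lemma}\label{lemma:forbidden}
For $0\le i\le r$ the set $Y_i$ is open in $Y_i'$. The kernel of $\CH^*(Y_i')_\Q\to\CH^*(Y_i)_\Q$ is generated by the relations {\rm(C)} in which $q$ is $i$-forbidden and $S$ is a variety of grids in $L_q$.
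\end{lemma}

\begin{proof}
Fix such a pair $(q,S)$. Let $C=(L_q)_\omega$, let $C_{s,t}\cong\J_{[s,t]-q}$ be the universal grid, and let $g_q\colon C_{0,0}\to C_{u,-v}$ be the map $g$ of $L_q$. Define
$$
Z_{q,S}\subset Y_i'\times S\times\P(\Hom(C,W))
$$
by imposing the following conditions in turn.
\begin{enumerate}
\item[(i)] $\iota(C_{s,t})\subset U_{s,t}$ for all $s,t$. This uses the bundles \eqref{eq:bundles}.
\item[(ii)] $g\iota=\iota g_q$ on $C_{0,0}$. The difference is a section of $G\otimes\cO(1)$, where $G$ is the bundle of maps $C_{0,0}\to U_{u,-v}$ that send each $C_{0,t}$ into $U_{u,t-v}$. Now $\iota$ is a nonzero morphism $L_q\to M$.
\item[(iii)] $\phi\iota=0$. We impose this on the components in $L^1,\ldots,L^i$ successively. When the first $j-1$ components vanish, the next one is a section of $\Hom(L_q,L^j)\otimes\cO(1)$.
\end{enumerate}

\emph{A good open subset.} When the first $j-1$ components of $\phi\iota$ vanish, there is a map
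$$
\rho_j\colon\ker\Phi_j\to\Hom(L_q,L^j),\qquad(\psi,\eta)\mapsto\psi\iota.
$$
Let $Z_{q,S}^\circ$ be the open subset of $Z_{q,S}$ where $\iota$ is strict and $\rho_1,\ldots,\rho_i$ are surjective.

We build it starting from $I^\circ$. By strictness, restriction along $\iota$ maps the bundle of all $g$ with $g(U_{0,t})\subset U_{u,t-v}$ onto $G\otimes\cO(1)$. So the solutions $g$ of (ii) form an affine subbundle of codimension $\rk G$. We pass to the open subset where $g$ is invertible. Then, for $j=1,\ldots,i$, we pass to the open subset where the triple lies in $Y_{j-1}$ and $\rho_j$ is surjective, and we take the vector bundle $\ker\rho_j$ over it. The result is $Z_{q,S}^\circ$. Each step has the expected codimension and adds no generators to the Chow ring. So $Z_{q,S}^\circ$ is good.

\emph{The images.} Let $\iota\colon L_q\to M^i$ be the inclusion of a direct summand. Then $M/L_q$ is an extension of $M/M^i\subset F^\xi$ by a summand of $M^i$, so its arrows are injective. Hence the spaces $\iota^{-1}(U_{s,t})$ take the prescribed values along $\Gamma$, and they form a grid in $L_q$. We call it the induced grid. If $q$ is $i$-forbidden, it gives a point of some $Z_{q,S}$.

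Thus the images of the $Z_{q,S}$ cover exactly $Y_i'\setminus Y_i$. By Lemma~\ref{lemma:quiver}, a nonzero map $L_q\to M$ is injective. So only finitely many $Z_{q,S}$ are nonempty, and $Y_i$ is open.

\emph{The ordering.} Order the pairs $(q,S)$ with $Z_{q,S}\ne\emptyset$ first by $\dim L_q$ and then by $\sum_{s,t}\rk C_{s,t}$. We check the hypothesis of Lemma~\ref{lemma:excision} at a point of $Z_{q,S}\setminus Z_{q,S}^\circ$. If $M^i$ has a summand $L_{q'}$ with $q'<q$, then $q'$ is $i$-forbidden and $\dim L_{q'}>\dim L_q$. The grid induced on this summand gives a later pair.

Suppose that there is no such summand. Then the nonzero components of $\iota\colon L_q\to M^i$ are scalar maps to copies of $L_q$, so $\iota$ is the inclusion of a direct summand. We claim that every $\rho_j$ is surjective. We may assume that $\Hom(L_q,L^j)\ne0$, that is, $q_j\le q$. No summand $L_{q'}$ of $M^i/L_q$ has $q'<q_j$, so $\Ext^1(M^i/L_q,L^j)=0$. For $j\le k\le i$, the quotient $M^{k-1}/M^k$ embeds in $L^k$. Since $\Ext^2$ vanishes for representations of a quiver, \eqref{eq:order} gives $\Ext^1(M^{k-1}/M^k,L^j)=0$. Therefore
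\begin{equation}\label{eq:vanishing}
\Ext^1(M^{j-1}/L_q,L^j)=0.
\end{equation}

The morphism $\phi$ of level $j-1$ factors through $M/L_q$. Let $\overline\Phi_j$ be the map defined like $\Phi_j$, with $M/L_q$ in place of $M$. As a two-term complex, $\overline\Phi_j$ is a subcomplex of $\Phi_j$, and the quotient is the standard complex computing $\Ext^*(L_q,L^j)$. This gives an exact sequence
$$
\ker\Phi_j\xrightarrow{\rho_j}\Hom(L_q,L^j)\to\coker\overline\Phi_j.
$$
The last term is zero by \eqref{eq:coker}, applied to $M/L_q$, and \eqref{eq:vanishing}. This proves the claim.

Since our point is not in $Z_{q,S}^\circ$, the map $\iota$ is not strict. The induced grid is then strictly larger than $C_{s,t}$, and it gives a later pair. So Lemma~\ref{lemma:excision} applies.

\emph{The classes.} The sum of the bundles that cut out $Z_{q,S}$ has the class $\mathcal G\otimes\cO(1)$, where
$$
\mathcal G=\sum_{s=0}^u\sum_t\oC_{s,t}^{\,*}\otimes(U_{s+1,t}-U_{s,t})+\sum_t\oC_{0,t}^{\,*}\otimes U_{u,t-v}+\sum_{j\le i}\Hom(L_q,L^j).
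$$
The last sum equals $F_q$, because $q$ is $i$-forbidden. We also have $U_{u,t-v}\cong U_{0,t}$ and $\sum_t\oC_{u,t}^{\,*}\otimes U_{u+1,t}=\Hom(C,W)$. Hence
$$
\mathcal G-\Hom(C,W)=F_q-\sum_{s=1}^u\sum_t(\oC_{s,t}-\oC_{s-1,t})^*\otimes U_{s,t}.
$$
Here $\oC_{s,t}-\oC_{s-1,t}=\K_{[s,t]-q}$. If $p+q\notin\Delta$, then $p\ne0$ and $h'$ vanishes at $p$, $p-a$, $p-b$ and $p-a-b$, so $\K_p=0$. Thus the right-hand side is the expression \eqref{eq:N} for $N_{q,S}$.

Let $\zeta=c_1(\cO(1))$ and $\tau\in\CH^*(S)$. Expanding the top Chern class of $\mathcal G\otimes\cO(1)$ in powers of $\zeta$, we get
$$
\pr_*\bigl(\tau\zeta^k\eu(Z_{q,S})\bigr)=\int_S\tau\cdot c_{\rk N_{q,S}+1+k}(N_{q,S}),\qquad k\ge0.
$$
This also holds when $Z_{q,S}$ is empty, and then both sides vanish. Since $S$ has a cell decomposition, its Chow ring equals its cohomology ring. So these classes are the relations (C).
\end{proof}

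\subsection{End of the proof}\label{subsection:end}

Every $q\in\Delta$ is $r$-forbidden, so $\phi$ is injective on $Y_r$. Since $h$ vanishes on $\Gamma$, it is an isomorphism. Conversely, consider a triple of level $r$ in which $\phi$ is an isomorphism. Then $M^i$ is an iterated extension of $L^{i+1},\ldots,L^r$, so \eqref{eq:allowed} holds for every $i$, and the triple lies in $Y_r$. Transporting the grid by $\phi_\omega\colon W\to F_\omega$, we obtain
$$
Y_r\cong\Isom(W,F_\omega)\times\tX,
$$
where $\tX$ is the variety of pairs consisting of a point $\xi\in\A_r$ and a grid of dimension $e$ in $F^\xi$.

The map $\tX\to\A_r$ is projective, and its fibre over $0$ is $X$ by Lemma~\ref{lemma:grid}. In particular $Y_r$ is not empty, and $\tX$ is smooth and irreducible. The first factor is open in an affine space, so $\CH^*(Y_r)=\CH^*(\tX)$.

We now compare $\CH^*(\tX)$ with $H^*(X;\Z)$. Fix a large integer $d$. Let $\mu\in\C^*$ multiply the monomial $x^ky^l$ in the $i$-th summand of $F$ by $\mu^{l+di}$. Let it act on $\xi$ by conjugating all arrows and then dividing the $y$-arrows by $\mu$. This preserves the diagonal blocks and contracts $\A_r$ to $0$ as $\mu\to0$.

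The action lifts to $\tX$, and by properness every point has a limit as $\mu\to0$. The weights on $F_\omega$ are distinct, so there are finitely many fixed points. By \cite{BB}, the variety $\tX$ has a cell decomposition. Hence $\CH^*(\tX)$ is free and the cycle map $\CH^*(\tX)\to H^*(\tX;\Z)$ is an isomorphism \cite[Example 19.1.11]{Fulton}.

We use the following standard contraction principle (see \cite[\S4.3]{Slodowy}). If a $\C^*$-variety maps properly and equivariantly to an affine variety that is contracted to a point, then restriction to the fibre over this point is an isomorphism in cohomology. It gives $H^*(\tX;\Z)=H^*(X;\Z)$. Altogether,
$$
\CH^*(Y_r)\cong H^*(X;\Z),
$$
and the Chern classes of $U_{s,t}$ go to those of $\E_{[s,t]}$.

The variety $Y_r$ is obtained from $Y$ by taking open subsets and vector bundles. So $\cP'\to H^*(X;\Z)$ is surjective. By Lemmas~\ref{lemma:Y}, \ref{lemma:torsion}, \ref{lemma:bundle} and~\ref{lemma:forbidden}, its kernel over $\Q$ is generated by $Q_\omega=z^{e(\omega)}$ and the instances of (A), (B) and (C) listed in these lemmas. The map factors through the surjection $\cP'\to\cP$, which kills the relation $Q_\omega=z^{e(\omega)}$. Hence $\kappa$ is surjective, and these instances generate the kernel of $\kappa\otimes\Q$.

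It remains to see that all the other instances hold too. For (A) this follows from the injectivity of multiplication by $x$ and $y$. For (B) and (C), note that $\kappa$ does not depend on $\omega$. A given relation (B) occurs in Lemma~\ref{lemma:torsion} for $\omega=p+mb$ with $m$ large. A given relation (C) occurs in Lemma~\ref{lemma:forbidden} for $i=r$ and $\omega$ large. The theorem is proved. \qed

\section{Proofs of Corollary \ref{corollary:fixed} and Proposition \ref{proposition:diagrams}}\label{section:consequences}

\subsection{The fixed locus}

There is a projective morphism from $\M_{r,n}$ to the affine Uhlenbeck space. The scaling of the plane contracts this space to a point. The fibre over that point is the variety of submodules of $\C[x,y]^{\oplus r}$ whose quotient has length $n$ and is supported at the origin (see \cite{NY}). Its $\mathbb T$-fixed points are the graded submodules of $F$, so they form the disjoint union of the varieties $\Quot(F,h)$ with $\sum_ph(p)=n$.

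The scaling commutes with $\mathbb T$. By the contraction principle, restriction gives an isomorphism
$$
H^*(\M_{r,n}^{\mathbb T};\Z)\cong\prod_hH^*(\Quot(F,h);\Z).
$$
Each nonempty $\Quot(F,h)$ is connected, because $\kappa$ is surjective in degree zero. This proves Corollary~\ref{corollary:fixed}. \qed

\subsection{Localization on $S$}

Let $\C^*$ act on $R$ with weight $\eps$ on $y$ and weight $0$ on $x$. Its fixed points on $S$ are the monomial ideals $J_\lambda$. The character of $\Hom_R(J_\lambda,R/J_\lambda)$ is the sum of $x^{-l-1}y^m+x^ly^{-m-1}$ over the boxes of $\lambda$ (see \cite{NY}). The tangent space to $S$ is the part of degree zero, so its Euler class is $w_\lambda$.

Make $\K_p$ equivariant by twisting $\J_{p-b}$ and $\J_{p-a-b}$ by the weight of $y$. At $J_\lambda$ it is then the degree $p$ part of the generators of $J_\lambda$ minus that of the syzygies. The generators sit at the addable boxes $(s,t)$, and the syzygies sit at the points $(s+1,t+1)$ for the removable boxes $(s,t)$. So the restriction of $Q_{N_{q,S}}(z)$ to $J_\lambda$ is $\Psi_{q,\lambda}(z)$.

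Let $\tau$ be the polynomial $f$ evaluated on the equivariant Chern roots of the bundles $R_p/\J_p$. By the localization formula \cite{AB}, the sum in Proposition~\ref{proposition:diagrams} is the equivariant integral of $\tau\cdot Q_{N_{q,S}}(z)$ over $S$. Its coefficients are therefore polynomials in $\eps$, and at $\eps=0$ they are the ordinary integrals. The negative powers of $z$ correspond to the classes $c_i(N_{q,S})$ with $i>\rk N_{q,S}$. Finally, the classes $\tau$ at $\eps=0$ span $H^*(S;\Q)$, by the surjectivity of $\kappa$ for $S$. This proves Proposition~\ref{proposition:diagrams}. \qed

\end{document}
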